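\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\def\Tam{\mathrm{Tam}}
\def\dis{\mathrm{dis}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Three-element chains in Tamari lattices via a free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Intervals in the Tamari lattice, and generalized Tamari intervals, are counted by product formulas and are in bijection with families of planar maps. We show that this pattern stops at the next step: the number of chains $T_1\leq T_2\leq T_3$ in the Tamari lattice of size $n$ is asymptotic to $C\gamma^n n^{-3}(\log n)^{-2}$. An estimate of the same form holds for the total number of such chains in the $\nu$-Tamari lattices, and for a one-parameter family interpolating between the two problems. In particular, the two generating functions are not D-finite. The proof analyses a non-linear equation with two catalytic variables without solving it. The logarithm comes from the shape of its kernel curve, which is a free boundary.
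\end{abstract}

\maketitle

\section{Introduction}

The Tamari lattice $\Tam_n$ is the order generated by rotations on binary trees with $n$ nodes. Pr\'eville-Ratelle and Viennot~\cite{PV} have shown that it is partitioned into smaller lattices $\Tam(\nu)$, the \emph{$\nu$-Tamari lattices}, indexed by the words $\nu\in\{N,E\}^{n-1}$.

The intervals of these lattices are by now well understood. Chapoton~\cite{Ch} found that $\Tam_n$ has $\frac{2}{n(n+1)}\binom{4n+1}{n-1}$ intervals, and Bernardi and Bonichon~\cite{BB} explained this by a bijection with simple triangulations. Fang and Pr\'eville-Ratelle~\cite{FP} related the intervals of all the lattices $\Tam(\nu)$ to non-separable maps. Fusy and Humbert~\cite{FH} gave two further bijections, and a generating function that interpolates between these two enumerations by comparing the canopies at the two ends of an interval. There is also a product formula for $m$-Tamari intervals~\cite{BFP}, for which a tree model has recently been found~\cite{BLM}. In all these cases the series is algebraic, and the factor $n^{-3/2}$ in the number of elements becomes $n^{-5/2}$ in the number of intervals.

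The next question is to count \emph{triples}, that is, chains $T_1\leq T_2\leq T_3$. In the Stanley and Kreweras lattices, the two other Catalan lattices considered in~\cite{BB}, weakly increasing chains of any length have product formulas~\cite{SCV,Ed}. For the Tamari lattice the numbers of triples are $1,4,26,218,\ldots$, and to our knowledge neither their asymptotic form nor the nature of their generating function was known.

In this article, we prove (Theorem~\ref{theo:main}) that the number of triples in $\Tam_n$ is asymptotic to
\[
C\,\frac{\gamma^n}{n^3(\log n)^2},
\]
and that the same holds, with other constants, for triples in the lattices $\Tam(\nu)$ summed over $\nu$. Hence these numbers satisfy no linear recurrence with polynomial coefficients (Corollary~\ref{coro:dfinite}), which rules out any formula like Chapoton's. We characterize $\gamma$ and bound it from below, but we do not obtain $\gamma$ or $C$ in closed form.

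Our starting point (Section~\ref{sec:equation}) is a quadratic equation with two catalytic variables, which follows readily from a recursion of Ch\^atel and Pons~\cite{CP}. Polynomial equations with one catalytic variable have algebraic solutions~\cite{BMJ}, and the exponent $5/2$ is universal for large positive classes of them~\cite{DNY,CC}. With two catalytic variables, the classical methods, for walks in the quadrant~\cite{FIM} or coloured maps~\cite{BBM}, apply to equations that are linear in the main series, and they rest on a kernel curve that is explicit or has invariants. Here the kernel depends on the main series, and its curve is itself unknown. We determine the shape of this curve near the critical point, using the positivity of the coefficients, and deduce the asymptotics (Section~\ref{sec:proof}). Links to forested maps and to an obstacle problem are discussed in Section~\ref{sec:link}.

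\section{The Tamari lattice, and generalized Tamari triples}

We number the nodes of a binary tree $T$ from $1$ to $n$ in infix order, and let $r_T(i)$ be the size of the right subtree of node $i$. By~\cite{HT}, the vectors $r_T$ are exactly those for which the integer intervals $[i,i+r_T(i)]$ lie in $[1,n]$ and are pairwise nested or disjoint, and $T\leq T'$ in $\Tam_n$ if and only if $r_T\leq r_{T'}$ componentwise. The maximal intervals among the $[i,i+r_T(i)]$ are called the \emph{blocks} of $T$, and $b(T)$ denotes their number.

The \emph{canopy} of $T$ is the word of length $n-1$ whose $i$th letter records whether $r_T(i)=0$. Let $\dis(T,T')$ be the number of positions where the canopies of $T$ and $T'$ differ. For $z\in[0,1]$ we define $c_0(z)=1$ and
\[
c_n(z)=\sum_{T_1\leq T_2\leq T_3\text{ in }\Tam_n}z^{\dis(T_1,T_3)}.
\]

\begin{remark}
The number of triples in $\Tam_n$ is $c_n(1)$. The trees with a given canopy $\nu$ form a lattice isomorphic to $\Tam(\nu)$, see~\cite{PV}. Hence $c_n(0)$ is the total number of triples in the lattices $\Tam(\nu)$ with $\nu$ of length $n-1$; its first values are $1,2,7,32$. The parameter $z$ plays the same role as in the trivariate series of~\cite{FH}.
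\end{remark}

\begin{remark}\label{rk:additive}
Each letter of the canopy changes at most once along a chain, so that $\dis(T_1,T_3)=\dis(T_1,T_2)+\dis(T_2,T_3)$ for every triple. The left-right reflection of trees reverses the order and preserves $\dis$.
\end{remark}

\section{Enumeration using two catalytic variables}\label{sec:equation}

\subsection{The functional equation}
For a power series $h(p,q)$, let
\[
D_ph=\frac{h(p,q)-h(0,q)}{p},\qquad D_qh=\frac{h(p,q)-h(p,0)}{q}.
\]
We fix $z\in[0,1]$, and set $X=1/(1-p)$, $Y=1/(1-q)$ and
\[
S(p,q)=1+(X-1)+(Y-1)+z(X-1)(Y-1).
\]

\begin{prop}\label{prop:eq}
Let $g=g(t;p,q)$ be the unique power series in $t$, without constant term, such that
\begin{equation}\label{eq:main}
g=tS+D_pg\cdot D_qg.
\end{equation}
Then $G(t):=g(t;0,0)$ is equal to $\sum_{n\geq0}c_n(z)t^{n+1}$.
\end{prop}

\begin{proof}
For a (possibly empty) tree $T$, let
\[
B_T(p)=(1+z(X-1))\sum_{T'\leq T}X^{b(T')}z^{\dis(T',T)},
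\]
and let $\widetilde B_T=B_{\overline T}(q)$, where $\overline T$ is the reflection of $T$. Let $T$ have left and right subtrees $L$ and $R$. A tree $T'\leq T$ is given by trees $L'\leq L$ and $R'\leq R$, and by the number $j\in[0,b(R')]$ of blocks of $R'$ absorbed by the interval of the root of $T$. We have $b(T')=b(L')+1+b(R')-j$, and the canopies differ at the root of $T$ exactly when $j=0$ and $R$ is non-empty. Since
\[
D_p\big((1+z(X-1))X^b\big)=X\big(zX^b+X^{b-1}+\cdots+1\big),
\]
we get $B_T=B_L\cdot D_pB_R$ if $R$ is non-empty, and $B_T=XB_L$ otherwise. (For $z=1$ this is the recursion of~\cite{CP}.) By reflection, $\widetilde B_T=D_q\widetilde B_L\cdot\widetilde B_R$ if $L$ is non-empty, and $\widetilde B_T=Y\widetilde B_R$ otherwise.

Let $F=\sum t^{|T|}B_T\widetilde B_T$, summed over non-empty trees. An empty left subtree contributes $(1+z(X-1))Y=D_qS$, and an empty right subtree contributes $D_pS$. Hence $F=t(D_qS+D_qF)(D_pS+D_pF)$, so that $g=t(S+F)$. By Remark~\ref{rk:additive}, the value of $B_T\widetilde B_T$ at $p=q=0$ is the total weight of the triples with $T_2=T$.
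\end{proof}

\subsection{Statement of the result}

\begin{theo}\label{theo:main}
For every $z\in[0,1]$, there are positive constants $C(z)$ and $\gamma(z)$ such that
\[
c_n(z)\sim C(z)\,\frac{\gamma(z)^n}{n^3(\log n)^2}\qquad(n\to\infty).
\]
\end{theo}

Section~\ref{sec:proof} is devoted to the proof. We will have $\gamma=1/t_c$, with $t_c$ as in Lemma~\ref{lem:critical}, and we will see in Remark~\ref{rk:growth} that $\gamma(1)\geq625/32$ and $\gamma(0)\geq27(\sqrt2-1)$. These bounds exceed the growth rates $256/27$ and $27/4$ of intervals, so for $z\in\{0,1\}$ the same estimate holds for strict chains $T_1<T_2<T_3$.

\begin{corollary}\label{coro:dfinite}
The series $\sum_nc_n(1)t^n$ and $\sum_nc_n(0)t^n$ are not D-finite.
\end{corollary}

\begin{proof}
A D-finite series with integer coefficients and positive radius of convergence is a $G$-function. By the theorems of Andr\'e, Chudnovsky and Katz (see~\cite{Ga}), near a singularity $t_c$ it is a finite sum of terms $(t_c-t)^\alpha\log^j(t_c-t)h(t)$, with $\alpha$ rational, $j$ a non-negative integer and $h$ holomorphic. The same then holds for its derivatives. But Theorem~\ref{theo:main} implies that the fourth derivative is asymptotic to a positive multiple of $(t_c-t)^{-2}\log^{-2}(t_c-t)$ as $t\uparrow t_c$.
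\end{proof}

\subsection{The kernel and the discriminant}
The series $g$ has non-negative coefficients and is symmetric in $p,q$. We let
\[
a(p)=g(t;p,0),\qquad U=D_pg,\qquad V=D_qg,\qquad K=\frac Vp+\frac Uq=\frac{2g-a(p)-a(q)}{pq},
\]
and we call $f=1-K$ the \emph{kernel}. Equation~\eqref{eq:main} reads $pq(g-tS)=(g-a(p))(g-a(q))$. Completing the square, as in the quadratic method, gives the \emph{discriminant}
\begin{equation}\label{eq:u}
u:=\frac{pq}4f^2=\frac{a(p)+a(q)}2+\frac{(a(p)-a(q))^2}{4pq}+\frac{pq}4-tS.
\end{equation}
The linearization of~\eqref{eq:main} is the operator $\cL_th=V\,D_ph+U\,D_qh$, which satisfies
\begin{equation}\label{eq:lin}
h-\cL_th=f\,h+\frac Vp\,h(0,q)+\frac Uq\,h(p,0).
\end{equation}
For $h=\sum h_{ij}p^iq^j$, let $\|h\|_r=\sum|h_{ij}|r^{i+j}$. This norm is submultiplicative, and the operator norm of $\cL_t$ is at most $(\|U\|_r+\|V\|_r)/r$. For $t\geq0$, this last quantity is $K(t;r,r)\in[0,\infty]$.

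\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ if also $B\lesssim A$. Constants may depend on $z$, and the letters $c,C$ denote positive constants that may change from line to line. We let $\ell(x)=\log(1/|x|)$.

\subsection{Proof that the discriminant has a cubic critical point}

\begin{lemma}\label{lem:critical}
There are $t_c>0$ and $\rho\in(0,1)$ such that $K(t_c;\rho,\rho)=1$ and $K(t_c;r,r)>1$ for $r\neq\rho$. For $0<t<t_c$, the set of $r\in(0,1)$ such that $K(t;r,r)<1$ is an interval $(r_-(t),r_+(t))$ containing $\rho$. We have $K=1$ at both of its ends, and these tend monotonically to $\rho$ as $t\uparrow t_c$.
\end{lemma}

\begin{proof}
Let $\cO$ be the set of $(t,r)\in[0,\infty)\times(0,1)$ with $K(t;r,r)<1$. It contains $\{0\}\times(0,1)$. The series $g(t;rp,rq)$ is the smallest solution with non-negative coefficients of
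\[
h=tS(rp,rq)+r^{-2}D_ph\,D_qh.
\]
If $(t,r)\in\cO$, this solution has summable coefficients, and the differential of the right-hand side at this solution has norm at most $K(t;r,r)<1$ for $\|\cdot\|_1$. For $(t',r')$ near $(t,r)$, the right-hand side is thus a contraction of a small ball around this solution, and it preserves non-negativity. Its fixed point dominates $g(t';r'p,r'q)$. Hence $\cO$ is open.

For $t>0$, the function $K(t;r,r)$ is at least $2t/(r(1-r))$. Where it is finite, it is strictly increasing in $t$ and strictly convex in $\log r$. So $t_c:=\sup\{t:(t,r)\in\cO\text{ for some }r\}$ is finite and positive, and the slices of $\cO$ for $0<t<t_c$ are nested intervals with ends in $(0,1)$. At these ends, $K\leq1$ by monotone convergence, hence $K=1$ by openness. Openness also gives $K(t_c;r,r)\geq1$ for all $r$. On the intersection of the closed intervals we have $K(t_c;r,r)\leq1$, by monotone convergence. By strict convexity, this intersection is a single point $\rho$.
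\end{proof}

From now on $\|\cdot\|=\|\cdot\|_\rho$ and $\cL=\cL_{t_c}$. The series $K$ contains the monomials $t/p$, $tq/p$, $t^2/p$ and $t^2$, so that
\begin{equation}\label{eq:aperiodic}
|K(t;p,q)|<1\quad\text{for }|t|\leq t_c,\ |p|=|q|=\rho,\ (t,p,q)\neq(t_c,\rho,\rho).
\end{equation}
We view $K,f,u$ as functions of $(\eps,s,\omega)$, with $\omega$ real, through
\[
t=t_ce^{-\eps},\qquad p=\rho e^{-s+i\omega},\qquad q=\rho e^{-s-i\omega}.
\]
They are even in $\omega$, and real when $\eps$ and $s$ are real; in that case $u\geq0$. For a function $\phi(n,k)$, let
\[
\la\phi\ra=\sum_{n,k}\phi(n,k)\,t_c^n\rho^k\,[t^np^k]a,
\]
and let $\la\phi;A\ra$ be the same sum restricted by a condition $A$. This is the integral against a finite positive measure, and~\eqref{eq:u} becomes
\begin{equation}\label{eq:ubr}
u=\la e^{-n\eps-ks}\cos k\omega\ra-\rho^{-2}e^{2s}\la e^{-n\eps-ks}\sin k\omega\ra^2+H(\eps,s,\omega),
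\end{equation}
where $H=pq/4-tS$ is analytic at the origin and even in $\omega$. Subscripts $\eps,s,\omega$ denote partial derivatives.

\begin{lemma}\label{lem:moments}
The moments $\la k^3\ra$ and $\la n\ra$ are finite. At the origin, $u_\eps=0$, and $u$ and all its derivatives of order at most $3$ in $(s,\omega)$ vanish, except possibly $u_{sss}=:6\mu\geq0$.
\end{lemma}

\begin{proof}
Let $\eps>0$ and $s_\pm=\log(\rho/r_\pm(t))$, so that $s_+<0<s_-$. Near $(\eps,s_-,0)$ all series are analytic, and at this point $f=f_\omega=0$, $f_s\leq0$ and $f_{\omega\omega}\geq0$. Since $u=pqf^2/4$, at this point we have
\begin{equation}\label{eq:relations}
u=u_\eps=u_s=u_{\omega\omega}=0,\qquad u_{ss}\geq0,\qquad u_{s\omega\omega}\leq0.
\end{equation}
Let $M_j(s)=\la k^je^{-n\eps-ks}\ra$. By~\eqref{eq:ubr}, the relations on $u_s$, $u_{\omega\omega}$ and $u_{s\omega\omega}$ successively show that $M_1,M_2,M_3$ stay bounded at $s_-$ as $\eps\downarrow0$. Likewise the relation on $u_\eps$ bounds $\la ne^{-n\eps-ks_-}\ra$. By monotone convergence, $\la k^3\ra$ and $\la n\ra$ are finite, and~\eqref{eq:relations} holds at the origin.

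The function $u(\eps,\cdot,0)$ has a double zero at $s_-$ and a zero at $s_+$, so $u_{ss}=M_2+H_{ss}$ vanishes at some $s_1\in(s_+,s_-)$. As $M_2$ is decreasing,
\[
u_{ss}(\eps,s_-,0)\leq H_{ss}(\eps,s_-,0)-H_{ss}(\eps,s_1,0),
\]
which tends to $0$. Hence $u_{ss}=0$ at the origin. For $s\geq0$ we now have $u(0,s,\omega)=\mu s^3-\lambda s\omega^2+o((s+|\omega|)^3)$ with $\lambda\geq0$. Since $u\geq0$, it follows that $\lambda=0$ and $\mu\geq0$.
\end{proof}

\begin{lemma}\label{lem:mu}
We have $\mu>0$.
\end{lemma}

\begin{proof}
We work at $t=t_c$, and assume $\mu=0$. Let $\Delta(x)=e^{-x}\cos x-1+x-x^3/3$. We have $\Delta(x)\sim-x^4/6$ at $0$, and $\Delta\leq0$ on $[0,\infty)$ since $\Delta''=2(e^{-x}\sin x-x)$. By~\eqref{eq:ubr},
\[
u(0,s,s)=\la\Delta(ks)\ra+\Pi(s)+O(s^4)
\]
for a polynomial $\Pi$ of degree at most $3$. Both $u(0,s,s)$ and $\la\Delta(ks)\ra$ are $o(s^3)$, so $\Pi=0$. Then $u\geq0$ gives $\la-\Delta(ks)\ra=O(s^4)$, and Fatou's lemma gives $\la k^4\ra<\infty$.

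Thus $a$ has a Taylor expansion of order $4$ at $\rho$ in the disc $|p|\leq\rho$. Let $\Sigma(p)=S(p,p)$ and $\Phi=a+p^2/4-t_c\Sigma$. For $p=\alpha+i\beta$ and $q=\bar p$, Equation~\eqref{eq:u} reads
\begin{equation}\label{eq:split}
u=\Re\Phi(p)+\Big(\frac{\beta^2}2-\frac{(\Im a(p))^2}{|p|^2}-2zt_c(\Im X)^2\Big).
\end{equation}
The expansion of $u$ at $\rho$ has no term of degree at most $3$. On the real axis $u=\Phi$, so $\Phi(p)=A(p-\rho)^4+o(|p-\rho|^4)$ with $A\geq0$. Let $v=a'(p)/p$. The bracket in~\eqref{eq:split} is $\beta^2\Lambda(\alpha)+B\beta^4+o(|p-\rho|^4)$, where
\[
\Lambda=\frac12-v^2-2zt_cX^4,\qquad B=\frac{va'''}{3\rho}+\frac{v^2}{\rho^2}+4zt_cX^6.
\]
In $B$, and in the rest of this proof, functions are evaluated at $\rho$. We thus have $\Lambda=\Lambda'=0$. Along $\alpha=\rho-\beta$ we get $u=(-4A+\Lambda''/2+B)\beta^4+o(\beta^4)$, so that $\Lambda''/2+B\geq0$. On the other hand, $a'''=\rho v''+2v'$ gives
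\begin{equation}\label{eq:negative}
\frac{\Lambda''}2+B=-v'^2-16zt_cX^6-\frac{2v}{3\rho^2}\Big(\rho^2v''-\rho v'-\frac32v\Big).
\end{equation}

We show that~\eqref{eq:negative} is negative. We have $v>0$. The relation $\Lambda=0$ gives $v<1$, and $\Lambda'=0$ gives $v'\leq0$. As $\Phi$ vanishes to order $4$, the function $v+1/2$ agrees with $t_c\Sigma'(p)/p$ up to order $2$. With $M=\rho\Sigma''/\Sigma'$, this gives $\rho v'=(v+\frac12)(M-1)$, hence $M\leq1$. The function $\Sigma'=2(1-z)X^2+2zX^3$ is a sum of log-convex functions, so it is log-convex and $\rho^2\Sigma'''/\Sigma'\geq M^2$. Therefore
\[
\rho^2v''-\rho v'\geq(v+\tfrac12)(M^2-3M+3)\geq v+\tfrac12>\tfrac32v,
\]
which is the desired contradiction.
\end{proof}

\begin{remark}\label{rk:growth}
By Lemma~\ref{lem:moments}, the terms of degree at most $2$ in~\eqref{eq:split} vanish. This gives $\Phi'(\rho)=\Phi''(\rho)=\Lambda(\rho)=0$, so that $v=t_c\Sigma'(\rho)/\rho-1/2>0$ and $v^2+2zt_cX^4=1/2$, with $X=1/(1-\rho)$. For $z=1$ and $z=0$ respectively, we obtain
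\[
t_c=\frac{X-1}{4X^4}\Big(2-X+\sqrt{(2-X)^2+1}\Big),\qquad t_c=\frac{1+\sqrt2}4\,\rho(1-\rho)^2.
\]
These expressions are maximal at $X=5/4$ and at $\rho=1/3$, where they equal $32/625$ and $(1+\sqrt2)/27$. This gives the bounds stated after Theorem~\ref{theo:main}.
\end{remark}

\subsection{Proof that the kernel curve has a logarithmic tangency}

Let $|t|\leq t_c$ and $|\omega|\leq\pi/2$, with $(t,\omega)\neq(t_c,0)$. By~\eqref{eq:aperiodic} and Rouch\'e's theorem, the function $Z\mapsto Z-ZK(t;Ze^{i\omega},Ze^{-i\omega})$ has a unique zero $Z(t,\omega)$ in $|Z|<\rho$, and this zero is simple. For $(t,\omega)=(t_c,0)$, the only zero in the closed disc is $\rho$. Indeed, $ZK(t_c;Z,Z)$ is a non-affine power series with non-negative coefficients, whose derivative at $\rho$ is at most $1$ by Lemma~\ref{lem:critical}. Hence $Z(t,\omega)\to\rho$ as $(t,\omega)\to(t_c,0)$.

For small $(\eps,\omega)\neq(0,0)$ with $\Re\eps\geq0$, let $s_0(\eps,\omega)=\log(\rho/Z(t,\omega))$. Then $\Re s_0>0$, and $s_0\to0$ at the origin. Since $u=pqf^2/4$, we have
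\begin{equation}\label{eq:double}
u=u_s=u_\eps=0\quad\text{at }s=s_0(\eps,\omega),
\end{equation}
where the last equality extends to $\Re\eps=0$ by continuity, as $\la n\ra<\infty$. Let $\sigma(\omega)=s_0(0,\omega)$ and $\sigma(0)=0$. By uniqueness of the zero, $\sigma$ is real and even.

\begin{lemma}\label{lem:log}
As $\omega\downarrow0$, with $\ell=\ell(\omega)$, we have
\[
\sigma(\omega)=\frac{\pi\omega}{2\ell}\Big(1+O\Big(\frac{\log\ell}\ell\Big)\Big),\qquad\sigma'(\omega)=O(1/\ell),\qquad u_s(0,0,\omega)\sim-3\mu\sigma(\omega)^2,
\]
\begin{equation}\label{eq:tails}
\la k^3\min(1,k\omega)\ra\lesssim\ell^{-2},\qquad\la k^2\min(1,k^2\omega^2)\ra\lesssim\omega\ell^{-3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q(x)=\cos x-1+x^2/2$ and $I(x)=\int_0^xQ(y)y^{-4}dy$. For $x>0$ we have $Q(x)\asymp\min(x^2,x^4)$ and $I(x)\asymp\min(1,x)$. Moreover $I(\infty)=\pi/12$, so that $Q(x)/x^2-6I(x)/\pi=O(Q(x)/x^3)$. Define
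\[
J=\la k^3I(k\omega)\ra,\qquad E=\omega^{-3}\la Q(k\omega)\ra,\qquad P=\omega^{-2}\la kQ(k\omega)\ra.
\]
The two quantities in~\eqref{eq:tails} are of order $J$ and $\omega E$ respectively, and
\begin{equation}\label{eq:JEP}
J\to0,\qquad\omega\lesssim E\lesssim J,\qquad\omega J'=E,\qquad P=6J/\pi+O(E).
\end{equation}
By~\eqref{eq:ubr} and Lemma~\ref{lem:moments}, at the point $(0,0,\omega)$ we have
\[
u=\omega^3\widetilde E\ \text{ with }\ \widetilde E=E+O(\omega),\qquad u_s=-\omega^2(P+O(\omega)),\qquad u_{ss}=O(\omega E).
\]
In addition, at points $(0,s,\omega')$ with $s,\omega'\in[0,\omega]$, the third derivatives of $u$ in $(s,\omega)$ differ from their values at the origin by $O(J)$. Since $f(0,0,\omega)\geq c(1-\cos\omega)$, we have $\widetilde E\gtrsim\omega$, hence $\widetilde E\asymp E$.

Let $y=\sigma(\omega)/\omega$. As $u_s(0,s,\omega)=3\mu s^2+o(s^2+\omega^2)$, Equation~\eqref{eq:double} gives $y\to0$. We now expand in $s$ the relations $u-su_s=0$ and $u_s=0$ at $s=\sigma$, and obtain
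\[
\widetilde E=2\mu y^3(1+O(J))+O(y^2E),\qquad P=3\mu y^2(1+O(J))+O(yE+\omega).
\]
The first relation gives $E\asymp y^3$, and in particular $\omega\lesssim y^3$. The second one and~\eqref{eq:JEP} then give $J=\frac\pi2\mu y^2(1+O(y))$. Thus $\omega J'\asymp J^{3/2}$, which integrates to $J^{-1/2}\asymp\ell$. So $y\asymp1/\ell$, which proves~\eqref{eq:tails} and the estimate on $u_s$. The term $O(\omega)$ is now negligible, so $E=2\mu y^3(1+O(1/\ell))$, and
\[
\frac{d}{d\ell}J^{-1/2}=\frac{E}{2J^{3/2}}=\mu\Big(\frac{\pi\mu}2\Big)^{-3/2}(1+O(1/\ell)).
\]
Integrating yields $1/y=2\ell/\pi+O(\log\ell)$. Finally $\sigma'=-u_{s\omega}/u_{ss}$ at $(0,\sigma,\omega)$, where $u_{ss}\sim6\mu\sigma$ and $u_{s\omega}=O(\omega J)$. Hence $\sigma'=O(1/\ell)$.
\end{proof}

The \emph{kernel curve} is $\Gamma=\{Z(t_c,\omega)e^{i\omega}:|\omega|\leq\pi/2\}$, with $Z(t_c,0)=\rho$. At $Z=0$, the function defining $Z(t_c,\omega)$ is equal to $-2U(t_c;0,0)\cos\omega$. So $Z(t_c,\omega)$ is positive for $|\omega|<\pi/2$, and has simple zeros at $\pm\pi/2$. Since the defining equation is invariant under $(Z,\omega)\mapsto(-Z,\omega+\pi)$, the curve closes up analytically at $0$. With Lemma~\ref{lem:log}, we see that $\Gamma$ is a $C^1$ Jordan curve, which is analytic except at $\rho$. We extend $\sigma=\log(\rho/|p|)\in[0,\infty]$ to all of $\Gamma$.

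Let $\Omega$ be the interior of $\Gamma$, and let $\psi$ be a conformal map from $\Omega$ onto the unit disc, real on the real axis, with $\psi(\rho)=1$. As $\Gamma$ is $C^1$, the map $\psi^{-1}$ is H\"older continuous on the closed disc~\cite[Chapter 3]{Po}. The function $\zeta=(1-\psi)/(1+\psi)$ maps $\Omega$ onto the right half-plane. With $w=\log(\rho/p)=s-i\omega$, we claim that
\begin{equation}\label{eq:zeta}
|\zeta|\sim C\,|w|/\ell(w)\qquad\text{as }p\to\rho\text{ in }\overline\Omega.
\end{equation}

We use the following theorem of Warschawski~\cite{Wa}. Let $\phi>0$ be of class $C^1$, with $\phi'\to0$ at $+\infty$ and $\int^\infty\phi'^2/\phi<\infty$. Let $F$ map conformally a domain that coincides with $\{x+iy:|y|<\phi(x)\}$ for large $x$ onto the strip $|\Im F|<\pi/2$, sending $+\infty$ to $+\infty$. Then $\Re F=\int^x\pi/(2\phi)+\mathrm{const}+o(1)$, uniformly in $y$.

We take $x+iy=\log(1/w)$ and $F=\log(1/\zeta)$, so that $\phi=\pi/2-\arctan(\sigma/|\omega|)$. By Lemma~\ref{lem:log}, we have $\phi'=O(1/x)$ and $\pi/(2\phi)=1+1/x+O(x^{-2}\log x)$. Hence $\Re F=x+\log x+\mathrm{const}+o(1)$, which is~\eqref{eq:zeta}.

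The next lemma recovers the constant term of a series from values on $\Gamma$. It follows the boundary value approach to walks in the quadrant~\cite{FIM}.

\begin{lemma}\label{lem:eta}
There is a probability measure $\eta$ on $\Gamma$ such that $\eta\{\sigma\leq s\}\sim C_\eta s$ as $s\downarrow0$, with $C_\eta>0$, and such that every symmetric series $h(p,q)$ with $\|h\|<\infty$ satisfies
\[
h(0,0)=\int_\Gamma(h-\cL h)(p,\bar p)\,d\eta(p).
\]
\end{lemma}

\begin{proof}
Let $t=t_c$, $p\in\Gamma\setminus\{0\}$ and $q=\bar p$. The numbers $U/q$ and $V/p$ are conjugate, their sum is $1$, and their difference is $(a(p)-a(q))/(pq)$. So $U/q=1/2+i\Im a(p)/|p|^2$. It follows that $U$ is Lipschitz along $\Gamma$ and avoids $(-\infty,0]$; both facts also hold at $p=0$. The function $\theta=Ue^{2i\omega}$ thus has winding number $1$ along $\Gamma$, as does $\psi$.

Therefore $\arg(\theta/\psi)$ is a H\"older function of $\psi$. By Privalov's theorem on conjugate functions, it is the imaginary part of a function $\Psi$ that is holomorphic in $\Omega$ and continuous in $\overline\Omega$. On $\Gamma$ we then have $\psi e^\Psi=\lambda\theta$, with $\lambda$ positive and continuous. Let $\eta$ be the probability measure proportional to $\lambda\,|d\psi|$. Its asymptotic behaviour follows from~\eqref{eq:zeta} and Lemma~\ref{lem:log}.

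By linearity, we may assume that $h$ has real coefficients. Write $h(p,0)=h(0,0)+ph_1(p)$. By~\eqref{eq:lin}, on $\Gamma$ we have $h-\cL h=h(0,0)+2\Re(\theta h_1)$. Finally $\int\theta h_1\,d\eta=0$, by the mean value property applied to $\psi e^\Psi h_1$.
\end{proof}

\subsection{Proof that the discriminant has a scaling form}

Let $\chi(x)=(e^{-x}-1+x)/x$. It increases from $0$ to $1$ on $(0,\infty)$. For $\Re x\geq0$ we have $|\chi(x)|\lesssim\min(1,|x|)$ and $\chi(x)=1+O(1/|x|)$.

\begin{lemma}\label{lem:mixed}
We have $\la nk\ra<\infty$ and $u_{\eps s}(0,0,0)=0$. There is $C_1>0$ such that, as $N\to\infty$,
\[
\la nk;k>N\ra\sim\frac{C_1}{\log N},\qquad\la nk;n>N\ra\sim\frac{2C_1}{\log N}.
\]
\end{lemma}

\begin{proof}
Let $t=t_c$ and $\dot a(p)=\la n(p/\rho)^k\ra$, which is continuous for $|p|\leq\rho$. On $\Gamma$ near $\rho$, the relation $u_\eps=0$ of~\eqref{eq:double} reads
\[
\Re\dot a-\frac{2\Im a}{|p|^2}\Im\dot a=t_cS(p,\bar p).
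\]
There we have $s=o(\omega)$ and $2\Im a/|p|^2=\lambda\omega+O(\omega^2)$, with $\lambda=2\la k\ra/\rho^2$. Let $d_0+d_1s$ be the expansion to first order of $e^{-\lambda s}t_c\Sigma(\rho e^{-s})$. Then the harmonic function
\[
\Re\big(e^{-\lambda w}\dot a-d_0-d_1w\big)
\]
is $O(\omega^2)$ on $\Gamma$ near $\rho$, hence $O(|\zeta|^{1.9})$ by~\eqref{eq:zeta}. By the Poisson formula in the $\zeta$-plane and the reflection principle, it equals $d_2\zeta+O(\zeta^{1.9})$ on the real axis, for some real $d_2$. Since $-u_\eps(0,s,0)=\dot a(\rho e^{-s})-t_c\Sigma(\rho e^{-s})$, this gives
\[
-u_\eps(0,s,0)=d_2\zeta+O(s^{1.9})\qquad(s\downarrow0).
\]
For $\eps>0$ small we have $u_\eps=pq\,ff_\eps/2$, with $f_\eps\geq c$ when $\omega=0$ and $s\in[0,1]$. Moreover $-f(0,s,0)\asymp s^{3/2}$ by Lemmas~\ref{lem:critical}--\ref{lem:mu}. Letting $\eps\downarrow0$, we get $-u_\eps(0,s,0)\gtrsim s^{3/2}$. This forces $d_2>0$, and~\eqref{eq:zeta} gives
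\[
\la ne^{-ks}\ra-H_\eps(0,s,0)=-u_\eps(0,s,0)\sim C_1s/\ell(s),\qquad C_1>0.
\]
In particular $\la nk\ra<\infty$, $u_{\eps s}=0$ at the origin, and $\la nk\chi(ks)\ra\sim C_1/\ell(s)$. The first tail estimate follows, because for every $M>0$,
\[
\chi(M)\la nk;k>M/s\ra\leq\la nk\chi(ks)\ra\leq\la nk;k>s^{-1}\ell(s)^{-2}\ra+O(\ell(s)^{-2}).
\]

We now let $\eps\to0$ with $\Re\eps\geq0$. Splitting at $k=|\eps|^{-1/2}/\ell(\eps)$, and using $\la nk\ra<\infty$ and~\eqref{eq:tails}, we obtain
\begin{equation}\label{eq:k2}
\la k^2\min(1,n|\eps|)\ra\lesssim|\eps|^{1/2}/\ell(\eps).
\end{equation}
At the point $(\eps,0,0)$, Equation~\eqref{eq:ubr} thus gives
\begin{equation}\label{eq:axis}
u=\eps\la n\chi(n\eps)\ra+O(\eps^2),\qquad u_s=-\eps\la nk\chi(n\eps)\ra+O(\eps^2),\qquad u_{ss}=o(|\eps|^{1/2}).
\end{equation}
We also have $u_{sss}=6\mu+o(1)$ near the origin. For real $\eps>0$ and $\omega=0$, the relation $u_s=0$ at $s_0$ then gives $s_0=O(\eps^{1/2})$, and the relation $u=0$ at $s_0$ gives $u(\eps,0,0)=O(\eps^{3/2})$. Hence $\la n;n>N\ra\lesssim N^{-1/2}$. By this bound and by~\eqref{eq:tails},
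\[
\la nk;\,n>N,\,k\leq N^{1/2}(\log N)^{-2}\ra\quad\text{and}\quad\la nk;\,n\leq N,\,k>N^{1/2}\ra\leq\la k^3;k>N^{1/2}\ra
\]
are both $O((\log N)^{-2})$. So the second tail estimate follows from the first.
\end{proof}

We define
\[
m=m(\eps)=\frac{2C_1}{3\mu}\,\frac{\eps}{\ell(\eps)},\qquad s_*=\big(\sigma(\omega)^2+m\big)^{1/2},\qquad R=|s|+\sigma(\omega)+|m|^{1/2},
\]
with $m(0)=0$. For $\Re\eps\geq0$ we have $|\arg s_*|\leq\pi/4$ and $|s_*|\asymp\sigma+|m|^{1/2}$.

\begin{prop}\label{prop:scaling}
As $(\eps,s,\omega)\to0$ with $\Re\eps\geq0$ and $\Re s\geq0$, we have
\[
u=\mu(s-s_*)^2(s+2s_*)+o(R^3),\qquad u_s=O(R^2),\qquad u_{ss}=O(R),\qquad u_{sss}=O(1).
\]
\end{prop}

\begin{proof}
Let $\ell=\ell(\eps)$ and $R_0=\sigma+|m|^{1/2}$. By dominated convergence, $u_{sss}=6\mu+o(1)$. By~\eqref{eq:ubr}, \eqref{eq:tails} and~\eqref{eq:k2}, we have $u_{ss}(\eps,0,\omega)=o(R_0)$.

We turn to $u_s(\eps,0,\omega)$. By Lemma~\ref{lem:log}, $u_s(0,0,\omega)\sim-3\mu\sigma^2$. By~\eqref{eq:axis} and Lemma~\ref{lem:mixed}, $u_s(\eps,0,0)\sim-3\mu m$, as is seen by splitting the sum at $n=|\eps|^{-1}\ell^{\pm2}$. By~\eqref{eq:ubr} and~\eqref{eq:k2},
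\[
u_s(\eps,0,\omega)-u_s(\eps,0,0)-u_s(0,0,\omega)=-\la k(1-e^{-n\eps})(1-\cos k\omega)\ra+O(\omega^2|\eps|^{1/2}).
\]
The last term is $O(|\omega|^3+|\eps|^{3/2})=o(R_0^2)$. The bracket is $O(\la k\min(1,n|\eps|)\min(1,k^2\omega^2)\ra)$, and we split it at $N_1=|\eps|^{-1/2}\ell^{-2}$ and $N_2=|\eps|^{-1/2}$.
\begin{itemize}
\item The part $k>N_2$ is $O(|\eps|\ell^{-2})=o(|m|)$, by~\eqref{eq:tails}.
\item The part $N_1<k\leq N_2$ is at most $|\eps|\la nk;N_1<k\leq N_2\ra=o(|m|)$, by Lemma~\ref{lem:mixed}.
\item The part $k\leq N_1$ is $O(|\eps|\omega^2N_1^2)=O(\omega^2\ell^{-4})$. This is $o(|m|)$ if $\omega^2\leq|\eps|\ell^2$. Otherwise $\ell(\omega)\leq\ell$, and it is $o(\sigma^2)$.
\end{itemize}
Altogether $u_s(\eps,0,\omega)=-3\mu s_*^2+o(R_0^2)$, hence
\[
u_s(\eps,s,\omega)=3\mu(s^2-s_*^2)+o(R^2).
\]
Since $\Re s_0>0$, Equation~\eqref{eq:double} gives $s_0\sim s_*$. It remains to integrate $u_s$ from $s_0$ to $s$.
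\end{proof}

\subsection{Proof that the derivatives in $t$ are dominated}

Let $\kappa=|m(\eps)|^{3/4}$, which is the order of $f(\eps,0,0)$ by Proposition~\ref{prop:scaling}. Note that $|\eps|\lesssim\kappa$.

\begin{lemma}\label{lem:contract}
For $\eps$ small with $\Re\eps>0$, we have $\|\cL_t\|\leq1-c\kappa$. For $|t|\leq t_c$ outside any fixed neighbourhood of $t_c$, the norm $\|\cL_t\|$ is bounded away from $1$.
\end{lemma}

\begin{proof}
Let $\pi_{ij}(t)=\rho^{i+j}[p^iq^j]K$ and $\pi_{ij}=\pi_{ij}(t_c)$. Then $\pi$ is a probability distribution, and $|\pi_{ij}(t)|\leq\pi_{ij}$. As $pqK=2g-a(p)-a(q)$, we have $(\|U\|+\|V\|)/\rho=\sum|\pi_{ij}(t)|$. Hence
\[
1-\|\cL_t\|\geq\sum_{i,j}\big(\pi_{ij}-|\pi_{ij}(t)|\big).
\]
The second claim follows, since $\pi_{-1,0}(t)$ contains the monomials $t$ and $t^2$. For the first claim, we find a window of $\pi$-mass of order $\kappa$ in which half of the mass is lost.

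We have $\sum\pi_{ij}e^{-(i+j)s}=K(0,s,0)=1+(C+o(1))s^{3/2}$, and $i+j\geq-1$ on the support of $\pi$. By the Tauberian theorem~\cite[Theorem 8.1.6]{BGT}, this implies $\pi\{i+j>N\}\sim cN^{-3/2}$. We also have
\[
\sum\pi_{ij}\big(1-\cos((i-j)\omega)\big)=f(0,0,\omega)\lesssim\sigma(\omega)^{3/2}.
\]
Averaging over $|\omega|\leq2/M$ gives $\pi\{|i-j|>M\}\lesssim(M\log M)^{-3/2}$. So we can fix $B$ such that, for large $N$, the window
\[
W_N=\{(i,j):N<i+j\leq2N,\ |i-j|\leq BN/\log N\}
\]
satisfies $\pi(W_N)\geq cN^{-3/2}$. It has $O(N^2/\log N)$ points.

Now let $s=i\tau$ with $|\tau|\leq\pi$, and let $|\omega|\leq\pi/2$. This parametrizes the torus $|p|=|q|=\rho$. Near the origin, Proposition~\ref{prop:scaling} gives $|u|\asymp R^3$, and since $f^2=4u/(pq)$ it gives $|K_{sss}|\lesssim R^{-3/2}$. Away from the origin $K_{sss}$ is bounded, by~\eqref{eq:aperiodic} and $\la k^3\ra<\infty$. By Parseval's identity, with $\omega_0$ a small constant,
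\[
\sum_{i,j}(i+j)^6|\pi_{ij}(t)|^2\lesssim1+\int_0^{\omega_0}\frac{d\omega}{\sigma(\omega)^2+|m|}\lesssim\ell(\eps)|m|^{-1/2},
\]
where the last integral is split at $\omega=\ell(\eps)|m|^{1/2}$. Take $N=D|m|^{-1/2}$ with $D\geq1$, so that $\log N\gtrsim\ell(\eps)$. By the Cauchy--Schwarz inequality,
\[
\sum_{W_N}|\pi_{ij}(t)|\lesssim N^{-2}|m|^{-1/4}=D^{-1/2}N^{-3/2},
\]
with a constant independent of $D$. For a large enough fixed $D$, this is at most $\pi(W_N)/2$. Since $N^{-3/2}\asymp\kappa$, the lemma follows.
\end{proof}

Let $\delta=\delta(t)=g(t_c)-g(t)$, and let $\delta^{(j)}$ be its $j$th derivative in $t$. From~\eqref{eq:main} we get
\begin{equation}\label{eq:delta}
\delta-\cL\delta=(t_c-t)S-D_p\delta\,D_q\delta.
\end{equation}

\begin{lemma}\label{lem:derivatives}
For $\eps$ small with $\Re\eps>0$, we have $\|\delta^{(j)}\|\lesssim\kappa|\eps|^{-j}$ for $0\leq j\leq4$, and
\[
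\|\delta^{(j)}\|_{\rho e^{-s}}\lesssim s^{-3/2}\kappa^2|\eps|^{-j}\qquad(2\leq j\leq4,\ 0<s\leq1).
\]
For $|t|<t_c$ outside any fixed neighbourhood of $t_c$, the norms $\|\delta^{(j)}\|$, $j\leq4$, are bounded.
\end{lemma}

\begin{proof}
For real $\eps$, the coefficients of $\delta$ are non-negative, so $\|D_p\delta\|+\|D_q\delta\|=\rho f(\eps,0,0)\lesssim\kappa$. Then~\eqref{eq:main} gives $\|\delta\|\lesssim\kappa$. This extends to complex $\eps$, because $|1-e^{-n\eps}|\lesssim1-e^{-n|\eps|}$.

Let $M=\lceil1/\kappa\rceil$. We apply $\sum_{i<M}\cL^i$ to~\eqref{eq:delta} taken at $t_ce^{-|\eps|}$. Since $\|\cL\|\leq1$ and the series $\cL^iS$ have non-negative coefficients, we obtain
\[
|\eps|\sum_{i<M}\|\cL^iS\|\lesssim\kappa+M\kappa^2\lesssim\kappa.
\]
Differentiating~\eqref{eq:main} gives
\begin{equation}\label{eq:deriv}
(1-\cL_t)g'=S,\qquad(1-\cL_t)g^{(j)}=\sum_{0<i<j}\binom ji D_pg^{(i)}D_qg^{(j-i)}\quad(j\geq2).
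\end{equation}
The operator $\cL_t$ is dominated coefficientwise by $\cL$. Hence, by Lemma~\ref{lem:contract},
\[
\|g'\|\leq\sum_{l\geq0}(1-c\kappa)^{lM}\sum_{i<M}\|\cL^iS\|\lesssim\kappa/|\eps|.
\]
As $\|(1-\cL_t)^{-1}\|\lesssim1/\kappa$, induction shows that the right-hand side of~\eqref{eq:deriv} has norm $O(\kappa^2|\eps|^{-j})$ for $j\geq2$, and that $\|g^{(j)}\|\lesssim\kappa|\eps|^{-j}$. The last claim of the lemma follows from~\eqref{eq:deriv} in the same way.

It remains to show that $\|\sum_i\cL^ih\|_{\rho e^{-s}}\lesssim s^{-3/2}\|h\|$ when $h$ has non-negative coefficients. Let $\tilde h=\sum_{i<l}\cL^ih$, so that $\tilde h-\cL\tilde h=h-\cL^lh$. Let $\beta(r)$ be the sum of the last two terms of~\eqref{eq:lin} for $\tilde h$, at $t=t_c$ and $p=q=r\leq\rho$. Then
\[
\big|\beta(r)-(K(t_c;r,r)-1)\,\tilde h(r,r)\big|\leq\|h\|.
\]
For $r=\rho$ this gives $\beta(\rho)\leq\|h\|$. For $r=\rho e^{-s}$ we have $\beta(r)\leq e^s\beta(\rho)$ and $K(t_c;r,r)-1\gtrsim s^{3/2}$. Hence $\tilde h(r,r)\lesssim s^{-3/2}\|h\|$, uniformly in $l$.
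\end{proof}

\subsection{End of the proof}

Applying Lemma~\ref{lem:eta} to $\delta$, and using~\eqref{eq:delta}, we obtain for $|t|<t_c$ the exact formula
\begin{equation}\label{eq:exact}
G(t)=G(t_c)-(t_c-t)\int_\Gamma S\,d\eta+\int_\Gamma D_p\delta\,D_q\delta\,d\eta,
\end{equation}
where the integrands are evaluated at $(p,\bar p)$. We differentiate it four times. In each term of the Leibniz formula, one factor is differentiated at least twice. So Lemma~\ref{lem:derivatives} gives, on $\Gamma$ and for small $\eps$,
\begin{equation}\label{eq:dom}
\big|\partial_t^4(D_p\delta\,D_q\delta)\big|\lesssim\frac{\kappa^2}{|\eps|^4}\min\Big(1,\frac{|m|^{3/4}}{\min(\sigma,1)^{3/2}}\Big).
\end{equation}
Since $\eta\{\sigma\leq s\}\lesssim s$, it follows that
\begin{equation}\label{eq:bound}
|G^{(4)}(t)|\lesssim|m|^2|\eps|^{-4}\asymp|\eps|^{-2}\ell(\eps)^{-2}.
\end{equation}
Away from $t_c$, the function $G^{(4)}$ is bounded in the disc $|t|<t_c$.

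We now identify the limit. On $\Gamma$ near $\rho$, where the critical kernel vanishes, we have
\[
\frac{D_p\delta}q+\frac{D_q\delta}p=f(\eps,\sigma(\omega),\omega),\qquad\frac{D_p\delta}q-\frac{D_q\delta}p=\frac{\delta(p,0)-\delta(0,q)}{pq}=O(\eps),
\]
the last estimate because $\la n\ra<\infty$. Hence $D_p\delta\,D_q\delta=u(\eps,\sigma(\omega),\omega)+O(\eps^2)$. Let $N\to\infty$, and set $\eps=\xi/N$, $m_N=m(1/N)$ and $x=\sigma/\sqrt{m_N}$. By Proposition~\ref{prop:scaling},
\[
D_p\delta\,D_q\delta=\mu\,m_N^{3/2}\Big(x^3-3(x^2+\xi)x+2(x^2+\xi)^{3/2}+o(1)\Big),
\]
uniformly for $x$ bounded and $\xi$ in compact subsets of $\Re\xi>0$. Both sides are holomorphic in $\xi$, so this estimate can be differentiated. As $\partial_t=-(N/t)\partial_\xi$, we get
\[
\partial_t^4(D_p\delta\,D_q\delta)=\mu\,(N/t_c)^4m_N^{3/2}\Big(\tfrac98(x^2+\xi)^{-5/2}+o(1)\Big).
\]
By Lemma~\ref{lem:eta}, the image of $\eta/\sqrt{m_N}$ under $x$ converges vaguely to $C_\eta\,dx$ on $[0,\infty)$. By~\eqref{eq:dom}, the part $x>M$ of the integral contributes at most $N^4m_N^2(CM^{-1/2}+o(1))$. Since $\int_0^\infty(x^2+\xi)^{-5/2}dx=2/(3\xi^2)$, for each fixed $\xi$ with $\Re\xi>0$ we obtain
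\begin{equation}\label{eq:limit}
G^{(4)}(t_ce^{-\xi/N})\sim\frac{3\mu C_\eta}{4t_c^4}\,\frac{N^4m_N^2}{\xi^2}=C_2\,\frac{N^2}{\xi^2(\log N)^2},\qquad C_2>0.
\end{equation}

Finally, with $\xi=1+i\tau$, Cauchy's formula gives
\[
[t^N]G^{(4)}=\frac{t_c^{-N}}{2\pi N}\int_{-\pi N}^{\pi N}G^{(4)}(t_ce^{-\xi/N})\,e^\xi\,d\tau.
\]
For a small fixed $\tau_0>0$, the range $|\tau|>\tau_0N$ contributes $O(t_c^{-N})$. On the remaining range, \eqref{eq:bound} shows that $N^{-2}(\log N)^2|G^{(4)}|\lesssim|\xi|^{-2}(1+\log|\xi|)^2$, which is integrable in $\tau$. By~\eqref{eq:limit}, dominated convergence, and $\int_{\mathbb R}e^\xi\xi^{-2}d\tau=2\pi$, we conclude that
\[
[t^N]G^{(4)}\sim C_2\,t_c^{-N}\frac{N}{(\log N)^2}.
\]
By Proposition~\ref{prop:eq}, the left-hand side is $(N+1)(N+2)(N+3)(N+4)\,c_{N+3}(z)$. This proves Theorem~\ref{theo:main}, with $\gamma=1/t_c$.\qed

\section{Link to forested maps and to an obstacle problem}\label{sec:link}

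The factor $n^{-3}(\log n)^{-2}$ has appeared once in the enumeration of planar maps that is closest to our setting. Bousquet-M\'elou and Courtiel~\cite{BMC} found it for regular maps endowed with a spanning forest, when the weight per component lies in $[-1,0)$. Their proof relies on an exact solution, which also shows that the series is differentially algebraic. By Theorem~\ref{theo:main}, Tamari triples share their subexponential factor with these decorated maps, just as Tamari intervals share theirs with undecorated maps. It would be interesting to explain this by a bijection, and to know whether $G(t)$ is differentially algebraic.

The curve $\Gamma$ is a free boundary in the usual sense. The function $u(p,\bar p)$ is non-negative, it vanishes together with its gradient along $\Gamma$, and by Lemma~\ref{lem:moments} its Laplacian in $(s,\omega)$ is $6\mu s$ to first order at the critical point. This is the local form of the obstacle problem with a degenerate force term studied by Yeressian~\cite{Ye}, in which the free boundary also becomes tangent very slowly to the line of degeneracy. We have not used these results, since the positivity of the coefficients of $a$ gives Lemma~\ref{lem:log} directly.

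\begin{remark}
Proposition~\ref{prop:eq} relies on the fact that, once the middle tree of a triple is fixed, the two other trees can be chosen independently. This argument does not extend to chains of four or more elements, whose asymptotic enumeration we leave open.
\end{remark}

\end{document}
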